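# A short proof of the instability of three-dimensional boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ma, Wu and Zhang proved that the Navier–Stokes equations, linearized at a three-dimensional boundary layer with secondary flow, have a mode growing like $e^{\gamma t/\sqrt\nu}$. We give a short, self-contained proof, including the asymptotics of the wave speed. The inviscid eigenvalue comes from one singular integral and one contraction. Its persistence under viscosity comes from one energy identity and the maximum modulus principle. No approximate solution of the Orr–Sommerfeld equation is constructed. The proof needs two derivatives of the profiles instead of four. It also shows that one of the two structural hypotheses on the spanwise profile can be dropped.

## 1. Introduction

### 1.1 The problem

A *profile* is a real function $U\in C^2[0,\infty)$ such that, for some $U_\infty\in\mathbb R$ and $\eta>0$,
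$$U(0)=0,\qquad |U-U_\infty|+|U'|+|U''|\le Ce^{-\eta Z}.$$
Let $u_s,v_s$ be profiles. Linearize the Navier–Stokes equations in $\{z>0\}$, with viscosity $\nu$ and the no-slip condition, at the flow $(u_s(Z),v_s(Z),0)$, where $Z=z/\sqrt\nu$. We seek a velocity and pressure of the form
$$e^{i(\sigma x+\beta y-\alpha ct)/\sqrt\nu}\,(\mathbf u,w,q)(Z),\qquad (\sigma,\beta)=\alpha\mathbf e,\qquad c=c_r+ic_i. \tag{1}$$
Here $\alpha>0$, $\mathbf e=(e_1,e_2)$ is a real unit vector, and $\mathbf u$ is the horizontal velocity. Put
$$U=e_1u_s+e_2v_s,\qquad \mu=\sqrt\nu/\alpha,\qquad D=\partial_Z^2-\alpha^2,\qquad A=U-c+i\mu D .$$
The linearized equations become
$$A\mathbf u+\frac{w}{i\alpha}(u_s',v_s')+q\,\mathbf e=0,\qquad Aw+\frac{q'}{i\alpha}=0,\qquad i\alpha\,\mathbf e\cdot\mathbf u+w'=0, \tag{2}$$
with $\mathbf u$ and $w$ vanishing at $0$ and $\infty$. This is system (1.4) of [LMWZ]. All function spaces below are over $(0,\infty)$.

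### 1.2 Known results

Consider the hypotheses
$$u_s'(0)>0,\qquad u_s>0\ \text{ on }(0,\infty),\qquad u_s(\infty)=1, \tag{H1}$$
$$u_s''(0)v_s'(0)\ne v_s''(0)u_s'(0), \tag{H2}$$
$$\sup_{Z>0}\Big|\frac{v_s}{u_s}\Big|<\frac{\sqrt{(\Upsilon_u-\Upsilon_v)^2+\Upsilon_m^2}+\Upsilon_u-\Upsilon_v}{|\Upsilon_m|}. \tag{H3}$$
Here $\Upsilon_u,\Upsilon_v,\Upsilon_m$ are the values at $0$ of $u_s'u_s''$, $v_s'v_s''$ and $u_s'v_s''+v_s'u_s''$.

**Theorem A** (Liu–Ma–Wu–Zhang [LMWZ, Theorem 1.1], for the class of profiles in their Proposition 2.1). *Let $u_s,v_s$ be $C^4$ profiles whose first four derivatives decay exponentially, and assume (H1)–(H3). For small $\nu$, system (2) has a solution with nonzero velocity in $H^1$ and with*
$$\alpha\ll1,\qquad c_r\sim\alpha,\qquad 0<c_i\sim\alpha^2 .$$

The wave number $\alpha$ is fixed before $\nu$ is taken small [LMWZ, Theorem 4.5]. So the mode (1) grows like $e^{\gamma t/\sqrt\nu}$, where $\gamma=\alpha c_i$ lies between two positive constants independent of $\nu$.

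The proof in [LMWZ] is the only one I know. It writes the Rayleigh solution as an approximate solution plus two correctors. It expands their boundary values and estimates their $c$-derivatives. It then builds a slow Orr–Sommerfeld mode by a Rayleigh–Airy iteration and a fast mode by a sublayer expansion, and matches them by Rouché's theorem.

The separate steps have a longer history.

* **Reduction.** The reduction to the single profile $U$ goes back to Squire [S] and to Gregory, Stuart and Walker [GSW].
* **Long waves.** Inviscid long-wave instability goes back to Tollmien; see [DR]. Miles [M] introduced the Riccati form of Rayleigh's equation that we use. Bian and Grenier [BG] give a long-wave expansion for smooth profiles in terms of the integral $J(0)$ below. Its formal derivation from the Riccati equation is presented in [BDG, §2.4].
* **Viscosity.** In the presence of walls, persistence of unstable Rayleigh eigenvalues has been proved by constructing slow and fast solutions. See Li and Lin [LL] for a channel, and Quarisa and Rodrigo [QR], building on [GN], for a class of smooth profiles on the half-line. Without walls, operator-theoretic arguments are known [SF, ABC], and [ACM, Appendix A] gives an abstract version. From [ABC] we take the idea of viewing the operator as dissipative plus compact.

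### 1.3 What is new

Call a profile $U$ *admissible* if $U'(0)>0$, $U_\infty\ne0$, all zeros of $U$ are simple, and
$$\kappa:=\sum_j\frac{U''(Z_j)}{|U'(Z_j)|^3}>0 .$$
The sum runs over the zeros $0=Z_0<Z_1<\dots$ of $U$, which are finite in number. For Theorem A only the case of the single zero $Z_0=0$ is needed. The general case takes no extra work.

**Theorem 1.** *Let $u_s,v_s$ be profiles, and let $\mathbf e$ be a unit vector for which $U=e_1u_s+e_2v_s$ is admissible. Put*
$$a=\frac{U_\infty^2}{U'(0)},\qquad b=\frac{\pi\kappa\,U_\infty^4}{U'(0)} .$$
*For every sufficiently small $\alpha>0$ there is $\nu_0(\alpha)>0$ with the following property. For $0<\nu<\nu_0(\alpha)$, system (2) has a solution with $\mathbf u,w\in H^2\cap H^1_0$, $q\in H^1$, $w\ne0$, and*
$$c_r=a\alpha+O(\alpha^2|\log\alpha|),\qquad c_i=b\alpha^2+o(\alpha^2). \tag{3}$$
*The error terms refer to $\alpha\to0$ and are uniform in $\nu<\nu_0(\alpha)$.*

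**Theorem 2.** *If the profiles $u_s,v_s$ satisfy (H1) and (H2), then $U$ is admissible for some $\mathbf e$. Hence Theorem A holds for $C^2$ profiles and without (H3).*

The main contribution is the proof in Sections 2–4, which gives Theorem 1 and Theorem A. It rests on two observations.

1. In a norm weighted by $U-c$, the integrated Riccati equation is a contraction with constant $O(\alpha)$, uniformly across the critical layers. This removes the correctors. Brouwer's theorem then removes the need to differentiate the dispersion relation.
2. The space $H^2_0$ is dense in $H^1_0$, so an argument in the energy norm never has to correct the boundary value $w'(0)$. This removes the slow mode, the fast mode and the Rayleigh–Airy iteration.

Only textbook facts are used: the fixed point theorems of Banach and Brouwer, the theorems of Lax–Milgram and Rellich, the Fredholm alternative, and the maximum modulus principle. Theorem 2 is a supplement, proved in Section 5, and also uses Sard's theorem in one variable.

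The viscous step is a compactness argument, so it gives no rate of convergence as $\nu\to0$. The rate $O(\nu^{1/4-})$ is obtained in [LMWZ, Theorem 4.5], but it is not part of their main theorem.

## 2. The inviscid eigenvalue

For $\mu\ge0$ define
$$\begin{aligned}T_\mu(c)w&=i\mu D^2w+(U-c)Dw-U''w\\&=i\mu D^2w+\big((U-c)w'-U'w\big)'-\alpha^2(U-c)w .\end{aligned} \tag{4}$$
Let $c_i>0$. We call $c$ a *Rayleigh eigenvalue* if $T_0(c)w=0$ for some nonzero $w\in H^1_0$. For $\mu>0$, we call $c$ an *Orr–Sommerfeld eigenvalue* if $T_\mu(c)w=0$ for some nonzero $w\in H^2_0$. Both equations are meant in the sense of distributions.

In this section $U$ is admissible and $\alpha$ is small. Put $L=|\log\alpha|$ and
$$Q=\big\{c:\ |c_r-a\alpha|\le \tfrac12a\alpha,\quad |c_i-b\alpha^2|\le\tfrac12 b\alpha^2\big\}.$$
Constants depend only on $U$, and all error terms are uniform in $c\in Q$.

**Proposition 3.** *For small $\alpha$, the set $S$ of Rayleigh eigenvalues in $Q$ is nonempty and compact, and all its points satisfy (3).*

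For $c\in Q$ set
$$m=(U_\infty-c)^2,\qquad W=\frac{(U-c)^2}{m},\qquad J(Z)=\int_Z^\infty\Big(\frac1W-W\Big),$$
and
$$\|f\|_c=\sup_{Z\ge0}e^{\eta Z}\,|(U-c)f| .$$
Since $c_i\le|U-c|\le C$, the continuous functions with $\|f\|_c<\infty$ form a Banach space.

**Lemma 4.** *We have $\|J\|_c=O(L)$ and $J(0)=-a/c+E_0(c)$, where*
$$E_0=O(L),\qquad \operatorname{Im}E_0=-b/a+o(1).$$

*Proof.* We first show that, for a fixed real $h\in C_c[0,\infty)$,
$$\int_0^\infty\frac{|h|}{|U-c|}=O(L),\qquad \operatorname{Im}\int_0^\infty\frac{h}{U-c}=\pi\sum_j\frac{h(Z_j)}{|U'(Z_j)|}+o(1). \tag{5}$$
Outside small fixed intervals around the $Z_j$, $|U-c|$ is bounded below. That region contributes $O(1)$ to the first expression and $O(c_i)$ to the second.

On the interval around $Z_j$, substitute $U=c_r+c_iy$. Then $dZ/(U-c)$ becomes $|U'|^{-1}dy/(y-i)$, and $|y|\le C\alpha^{-2}$. This gives the first estimate. As $\alpha\to0$, the range of $y$ exhausts $\mathbb R$. This is true at the wall as well, where the lower endpoint is $-c_r/c_i\to-\infty$. For fixed $y$ we have $Z\to Z_j$, and $\operatorname{Im}(y-i)^{-1}=(1+y^2)^{-1}$. Dominated convergence, along any sequence with $\alpha\to0$ and $c\in Q$, gives the second estimate.

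Now fix a real $\chi\in C^1_c[0,\infty)$ that equals $1/U'$ near each $Z_j$. Then
$$\frac1W-W=-m\Big(\frac{\chi}{U-c}\Big)'+\frac{m\chi'}{U-c}+r,\qquad r=\frac{1-\chi U'}{W}-W .$$
On the support of $1-\chi U'$ the function $|U|$ is bounded below. Also $W-1=(U-U_\infty)(U+U_\infty-2c)/m$. Hence $r$ is holomorphic in $c$ in a fixed disc about $0$, where $|r|+|\partial_cr|\le Ce^{-\eta Z}$. It is real for real $c$, so $|\operatorname{Im}r|\le Cc_ie^{-\eta Z}$. Integrating,
$$J(Z)=\frac{m\chi(Z)}{U(Z)-c}+m\int_Z^\infty\frac{\chi'}{U-c}+\int_Z^\infty r . \tag{6}$$
Since $\chi$ has compact support, (5) and (6) give $\|J\|_c=O(L)$.

It remains to evaluate the three terms of (6) at $Z=0$.

* The first equals $-a/c+(2U_\infty-c)/U'(0)$.
* The second is $O(L)$. Since $\chi'(Z_j)=-U''(Z_j)/U'(Z_j)^2$ and $m=U_\infty^2+O(\alpha)$, its imaginary part is $-\pi\kappa U_\infty^2+o(1)$ by (5).
* The third is $O(1)$, with imaginary part $O(c_i)$.

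As $\pi\kappa U_\infty^2=b/a$, the lemma follows. ∎

*Proof of Proposition 3.*

**Step 1: the Riccati equation.** We solve
$$g'=\alpha\Big(Wg^2-\frac1W\Big),\qquad g(\infty)=1. \tag{7}$$
Writing $g=1+f$, it suffices to solve
$$f=\alpha J-\alpha N(f),\qquad N(f)(Z)=\int_Z^\infty W\,(2f+f^2). \tag{8}$$
The integrand of $N(f_1)-N(f_2)$ is
$$m^{-1}\cdot(U-c)(2+f_1+f_2)\cdot(U-c)(f_1-f_2).$$
So for $f_1,f_2$ in the closed unit ball of $\|\cdot\|_c$,
$$|N(f_1)-N(f_2)|(Z)\le Ce^{-\eta Z}\|f_1-f_2\|_c . \tag{9}$$
Moreover $N(0)=0$ and $\|\alpha J\|_c=O(\alpha L)$. For small $\alpha$, the right side of (8) therefore maps the unit ball into itself with Lipschitz constant at most $1/2$. Its fixed point satisfies $\|f\|_c\le2\|\alpha J\|_c=O(\alpha L)$.

By (9), $N(f)(0)=O(\alpha L)$. Put $E=E_0-N(f)(0)$. Then (8) and Lemma 4 give
$$g(0)=1-\frac{a\alpha}{c}+\alpha E(c),\qquad E=O(L),\qquad \operatorname{Im}E=-\frac ba+o(1). \tag{10}$$
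For fixed $\alpha$, the Picard iterates starting from $0$ are continuous in $(Z,c)$ and converge uniformly on $[0,\infty)\times Q$. Hence $E$ is continuous on $Q$.

**Step 2: the eigenvalues are the zeros of $g(0)$.** Put
$$p=\exp\Big(-\alpha\int_0^ZWg\Big),\qquad \xi=gp,\qquad \phi=(U-c)\xi .$$
Then $p'=-\alpha W\xi$, and (7) gives $\xi'=-\alpha p/W$. Thus $(W\xi')'=\alpha^2W\xi$. Since $mW\xi'=(U-c)\phi'-U'\phi$, this says that $T_0(c)\phi=0$.

As $Wg\to1$ at infinity, $p$ decays exponentially, so $\phi\in H^1$. Also $\phi\not\equiv0$, because $\xi'$ does not vanish.

Any $H^1$ solution of $T_0(c)w=0$ is a classical solution of
$$w''=\Big(\alpha^2+\frac{U''}{U-c}\Big)w .$$
Its Wronskian with $\phi$ is constant and integrable, hence zero, so it is a multiple of $\phi$. Since $\phi(0)=-c\,g(0)$, a point $c\in Q$ is a Rayleigh eigenvalue if and only if $g(0)=0$.

**Step 3: solving $g(0)=0$.** By (10), $g(0)=0$ is equivalent to $c=\Phi(c)$, where
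$$\Phi(c)=\frac{a\alpha}{1+\alpha E(c)}=a\alpha-a\alpha^2E(c)+O(\alpha^3L^2).$$
Again by (10),
$$\operatorname{Re}\Phi=a\alpha+O(\alpha^2L),\qquad \operatorname{Im}\Phi=b\alpha^2+o(\alpha^2).$$
So for small $\alpha$ the continuous map $\Phi$ sends the rectangle $Q$ into itself. Its set of fixed points is $S$. This set is closed, it is nonempty by Brouwer's theorem, and its points satisfy (3). ∎

## 3. Persistence under viscosity

**Proposition 5.** *Fix any profile $U$ and any $\alpha>0$. Let $K\subset\{c_i>0\}$ be a compact set that contains a Rayleigh eigenvalue $c_0$ and has no Rayleigh eigenvalue on its boundary. Then $K$ contains an Orr–Sommerfeld eigenvalue for every sufficiently small $\mu>0$.*

*Proof.* Give $H^1_0$ the norm $\|w\|_1=(\|w'\|_{L^2}^2+\alpha^2\|w\|_{L^2}^2)^{1/2}$, and let $\|\cdot\|_{-1}$ be the dual norm on $H^{-1}$. By (4), the operators $T_0(c):H^1_0\to H^{-1}$ and $T_\mu(c):H^2_0\to H^{-2}$ are bounded. The map $w\mapsto U'w$ is compact from $H_0^1$ to $L^2$, by Rellich's theorem and the decay of $U'$.

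For $w\in H^2_0$, pairing (4) with $\bar w$ gives the energy identity
$$\operatorname{Im}\langle T_\mu(c)w,w\rangle=\mu\|Dw\|_{L^2}^2+c_i\|w\|_1^2+\operatorname{Im}\int_0^\infty U'w\,\bar w' .$$
For $\mu,c_i>0$ it has two consequences. First, $w\mapsto T_\mu(c)w+(U'w)'$ is an isomorphism $H^2_0\to H^{-2}$ by Lax–Milgram. The operator $T_\mu(c)$ is a compact perturbation of it, so $T_\mu(c)$ is invertible unless $c$ is an Orr–Sommerfeld eigenvalue. Second,
$$c_i\|w\|_1\le\|T_\mu(c)w\|_{-1}+\|U'w\|_{L^2} \tag{11}$$
whenever $w\in H^2_0$ and $T_\mu(c)w\in H^{-1}$.

Suppose that, along a sequence $\mu_n\to0$, the set $K$ contains no Orr–Sommerfeld eigenvalue. Then each $T_{\mu_n}(c)^{-1}$ is holomorphic in $c$ near $K$. Let
$$M_n=\max_{c\in\partial K}\big\|T_{\mu_n}(c)^{-1}\big\|_{H^{-1}\to H^1_0}.$$

*The sequence $M_n$ is bounded.* Otherwise, along a subsequence, there are $c_n\in\partial K$ and $w_n\in H^2_0$ with
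$$\|w_n\|_1=1,\qquad \|T_{\mu_n}(c_n)w_n\|_{-1}\to0 .$$
We may assume that $c_n\to c_*\in\partial K$ and that $w_n\rightharpoonup w$ weakly in $H^1_0$. Since $\mu_nD^2w_n\to0$ in distributions, $T_0(c_*)w=0$. Since $U'w_n\to U'w$ in $L^2$, inequality (11) gives $\|U'w\|_{L^2}\ge\operatorname{Im}c_*>0$. So $w\neq0$, and $c_*$ is a Rayleigh eigenvalue on $\partial K$. This is excluded by hypothesis.

Let $M=\sup_nM_n$. The maximum modulus principle gives $\|T_{\mu_n}(c_0)^{-1}\|_{H^{-1}\to H^1_0}\le M$. Thus
$$\|\varphi\|_1\le M\,\|T_0(c_0)\varphi+i\mu_nD^2\varphi\|_{-1}\qquad\text{for all }\varphi\in C_c^\infty(0,\infty).$$
Letting $n\to\infty$ with $\varphi$ fixed gives $\|\varphi\|_1\le M\|T_0(c_0)\varphi\|_{-1}$. By density this holds for all $\varphi\in H^1_0$. It fails for the Rayleigh eigenfunction at $c_0$, a contradiction. ∎

## 4. Proofs of Theorem 1 and Theorem A

*Proof of Theorem 1.* Take $S$ from Proposition 3 and put
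$$K=\{c:\operatorname{dist}(c,S)\le\alpha^3\}.$$
All points of $K$ satisfy (3), so $K\subset Q$ for small $\alpha$. The Rayleigh eigenvalues in $K$ are then exactly the points of $S$, and these are interior to $K$.

Fix such an $\alpha$. By Proposition 5, for all small $\nu=\alpha^2\mu^2$ there are $c\in K$ and a nonzero $w\in H^2_0$ with $T_\mu(c)w=0$. The equation shows that $(Dw)''\in L^2$. Since also $Dw\in L^2$, we get $Dw\in H^2$, and so $w\in H^4$.

Let $\mathbf e^\perp=(-e_2,e_1)$ and $V=\mathbf e^\perp\cdot(u_s,v_s)$. For $\zeta\in H^1_0$,
$$-\operatorname{Im}\langle A\zeta,\zeta\rangle=c_i\|\zeta\|_{L^2}^2+\mu\|\zeta\|_1^2 .$$
By Lax–Milgram, $A\zeta=-V'w$ has a solution $\zeta\in H^1_0$, and the equation gives $\zeta\in H^2$. Define
$$\mathbf u=\frac{-w'\,\mathbf e+\zeta\,\mathbf e^\perp}{i\alpha}\in H^2\cap H^1_0,\qquad q=\frac{Aw'-U'w}{i\alpha}\in H^1 .$$
The first and third equations of (2) hold by construction. For the second, $(Aw'-U'w)'=Aw''-U''w$ gives
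$$Aw+\frac{q'}{i\alpha}=-\frac{ADw-U''w}{\alpha^2}=-\frac{T_\mu(c)w}{\alpha^2}=0 .$$
Finally, functions in $H^1_0$ vanish at $0$ and at $\infty$. ∎

*Proof of Theorem A.* We use the same direction as [LMWZ]. Consider the quadratic form
$$\mathbf e\mapsto U'(0)U''(0)=\Upsilon_ue_1^2+\Upsilon_me_1e_2+\Upsilon_ve_2^2 .$$
By (H2) it is a product of two independent linear forms, so its largest eigenvalue is positive. Let $\mathbf e$ be a corresponding unit eigenvector with $e_1\ge0$.

The eigenvector equation shows that $e_1/|e_2|$ is the right side of (H3). Therefore (H3) gives $U\ge\delta u_s$, where $\delta=e_1-|e_2|\sup|v_s/u_s|>0$. By (H1), $U'(0)>0$, $U_\infty>0$, and $0$ is the only zero of $U$. Since $U'(0)U''(0)>0$, we get $\kappa=U''(0)/U'(0)^3>0$.

So $U$ is admissible, and Theorem 1 gives a mode with
$$c_r=\frac{U_\infty^2}{U'(0)}\,\alpha+O(\alpha^2|\log\alpha|),\qquad c_i=\frac{\pi U''(0)U_\infty^4}{U'(0)^4}\,\alpha^2+o(\alpha^2).$$
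These are the asymptotics of [LMWZ, Theorem 3.9]. The modulus of the velocity in (1) is $e^{\alpha c_it/\sqrt\nu}\,|(\mathbf u,w)(Z)|$. Since $c\in Q$, we have $\frac12b\alpha^3\le\alpha c_i\le\frac32b\alpha^3$ for all $\nu<\nu_0(\alpha)$. ∎

## 5. Removing the hypothesis (H3)

We choose a direction in which $U'(0)$ is small, so that the wall term dominates $\kappa$.

*Proof of Theorem 2.* By (H2), one of the two profiles
$$P=\pm\big(u_s'(0)v_s-v_s'(0)u_s\big)$$
satisfies $P(0)=P'(0)=0$ and $P''(0)>0$. Then $P>0$ on some interval $(0,\delta]$. Admissibility is unchanged by multiplication by a positive constant. So it suffices to find $\theta\in(0,1)$ such that $U=P+\theta u_s$ is admissible. Note that $U'(0)=\theta u_s'(0)>0$.

On $(\delta,\infty)$ the function $u_s$ is bounded below by a positive constant. Put $F=-P/u_s$ there. The positive zeros $Z_j$ of $U$ are the solutions of $F=\theta$, and $U'=-u_sF'$ at these points. By Sard's theorem, almost every $\theta$ is a regular value of $F$ and differs from $F(\infty)$. For such $\theta$, all zeros of $U$ are simple and $U_\infty\ne0$.

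Let $\eta$ be a common decay rate for $u_s$ and $v_s$. For these $\theta$ define
$$\rho(\theta)=\sum_{F(Z)=\theta}\frac{e^{-\eta Z/3}}{|F'(Z)|}.$$
Changing variables on each component of the open set $\{F'\ne0\}$ gives
$$\int_0^1\rho(\theta)\,d\theta\le\int_\delta^\infty e^{-\eta Z/3}\,dZ<\infty .$$
Since $1/\theta$ is not integrable at $0$, there is a sequence of such values $\theta\to0$ with $\theta\rho(\theta)\to0$. Along it,
$$\sum_{j\ge1}\frac{|U''(Z_j)|}{|U'(Z_j)|^3}\le C\sum_{j\ge1}\frac{e^{-\eta Z_j}}{|F'(Z_j)|^3}\le C\rho(\theta)^3=o(\theta^{-3}).$$
The wall term is
$$\frac{U''(0)}{U'(0)^3}=\frac{P''(0)+\theta u_s''(0)}{\theta^3u_s'(0)^3}.$$
Hence $\theta^3\kappa\to P''(0)/u_s'(0)^3>0$, and $U$ is admissible for small $\theta$ in the sequence. ∎

**Examples.** The profiles $u_s=1-e^{-k_uZ}$ and $v_s=v_\infty(1-e^{-k_vZ})$ are unstable for all distinct $k_u,k_v>0$ and all $v_\infty\ne0$.

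The pair $u_s=1-e^{-Z}$, $v_s=u_s^2-4u_s^3$ also satisfies (H1) and (H2), so it is unstable. Here $U'(0)=e_1>0$ and $U''(0)=2e_2-e_1>0$ force $U_\infty=e_1-3e_2<0$. So no direction gives a positive profile that is increasing and convex at the wall, as the argument of [LMWZ] requires.

## References

[ABC] D. Albritton, E. Brué, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022), 415–455.

[ACM] D. Albritton, M. Colombo, G. Mescolini, *Vanishing viscosity non-unique solutions to the forced 2D Euler equations*, arXiv:2507.19257.

[BDG] D. Bian, S. Dai, E. Grenier, *The dispersion relation of Tollmien–Schlichting waves*, arXiv:2511.13438.

[BG] D. Bian, E. Grenier, *Singularities of Rayleigh equation*, arXiv:2408.00977.

[DR] P. G. Drazin, W. H. Reid, *Hydrodynamic Stability*, 2nd ed., Cambridge University Press, 2004.

[GN] E. Grenier, T. T. Nguyen, *Green function of Orr–Sommerfeld equations away from critical layers*, arXiv:1702.07924.

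[GSW] N. Gregory, J. T. Stuart, W. S. Walker, *On the stability of three-dimensional boundary layers with application to the flow due to a rotating disk*, Phil. Trans. Roy. Soc. London A 248 (1955), 155–199.

[LL] Y. C. Li, Z. Lin, *A resolution of the Sommerfeld paradox*, SIAM J. Math. Anal. 43 (2011); arXiv:0904.4676.

[LMWZ] C.-J. Liu, M. Ma, D. Wu, Z. Zhang, *Unstable mode around the 3D boundary layer flow*, arXiv:2509.06089.

[M] J. W. Miles, *A note on the inviscid Orr–Sommerfeld equation*, J. Fluid Mech. 13 (1962), 427–432.

[QR] L. Quarisa, J. L. Rodrigo, *The adjoint Rayleigh and Orr–Sommerfeld equations: Green function and eigenmodes*, arXiv:2304.08696.

[S] H. B. Squire, *On the stability for three-dimensional disturbances of viscous fluid flow between parallel walls*, Proc. Roy. Soc. London A 142 (1933), 621–628.

[SF] R. Shvydkoy, S. Friedlander, *The unstable spectrum of the Navier–Stokes operator in the limit of vanishing viscosity*, arXiv:math/0509538.
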